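# Asymptotic minimum spectral gap of graphs with a given degree sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbf d$ be the degree sequence of a connected simple graph of order $n$ and maximum degree $\Delta$. We bound the relaxation time and the reciprocal of the algebraic connectivity of every connected realization of $\mathbf d$ in terms of one explicit Sturm–Liouville eigenvalue. If some degree is odd, the bound is attained up to a factor $1+O(\Delta^2/n)$. If all degrees are even, $\Delta=o(\sqrt n)$ and the minimum degree tends to infinity, the maximum is asymptotically half of the bound. This extends the sharp asymptotics behind the Aldous–Fill and Guiduli–Mohar conjectures from a single degree to degree sequences. The main tool is the sharp inequality $R(a,b)\le 1/d(a)+1/d(b)-1+\sum_{v\ne a,b}1/(d(v)-1)$ for effective resistance.

## 1. Introduction

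The algebraic connectivity of a connected graph is positive, and the degrees limit how small it can be. Fiedler [10] found that the path gives the minimum at each order. Aldous and Fill [4] conjectured that random walk on a regular graph of order $n$ has relaxation time at most $(1+o(1))3n^2/(2\pi^2)$. Guiduli and Mohar conjectured the structure of the minimizers of given minimum degree (see [1]). Abdi and Ghorbani [1, 2] and Zhu [15] proved both conjectures. They showed that the least algebraic connectivity of a connected $\Delta$-regular graph is asymptotic to $c_\Delta\pi^2/n^2$, where $c_\Delta=\Delta-1$ for odd $\Delta\ge3$ and $c_\Delta=2(\Delta-2)$ for even $\Delta\ge4$.

Liu [12] conjectured that the same constants govern the gap between the maximum degree and the spectral radius of a nonregular graph. This was proved by Zhu [15], by Cha and Shan [6] with an error term, and for odd $\Delta$ also in [9, 11].

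In all these problems, almost every vertex of an extremal graph has the same degree. Less is known when the degrees vary. Aksoy, Chung, Tait and Tobin [3] showed that the largest relaxation time without any degree constraint is asymptotic to $n^3/54$. Bıyıkoğlu and Leydold [5] showed that, among trees with given degrees, the algebraic connectivity is minimized by a caterpillar. We ask for the smallest spectral gap that a general degree sequence allows.

Let $\mathbf d$ be the degree sequence of a connected simple graph of order $n\ge3$, with least entry $\delta$ and greatest entry $\Delta$. Let $\mathcal G(\mathbf d)$ be the set of its connected simple realizations. Fix $\alpha\in\{0,1\}$, give each vertex the *mass* $\mu_v=d(v)^\alpha$, and put $M=\sum_v\mu_v$. Define
$$
\tau_\alpha(G)=\max_{f\ne0,\ \sum\mu_vf_v=0}\ \frac{\sum_v\mu_vf_v^2}{\sum_{uv\in E(G)}(f_u-f_v)^2},
\qquad
\tau_\alpha(\mathbf d)=\max_{G\in\mathcal G(\mathbf d)}\tau_\alpha(G).
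$$
Thus $1/\tau_0(G)$ is the algebraic connectivity, and $\tau_1(G)$ is the relaxation time of simple random walk.

List the entries greater than one as $d_1\le\dots\le d_N$. Assign the $n-N$ leaves to these entries greedily, and set
$$
\ell_i=\min\Big\{d_i-2,\ n-N-\sum_{j<i}\ell_j\Big\},\qquad
m_i=d_i^\alpha+\ell_i,\qquad w_i=\frac{1+\ell_i}{d_i-1},\qquad W=\sum_{i=1}^Nw_i .
$$
Starting at $0$, place consecutive intervals $I_1,\dots,I_N$ of lengths $m_1,\dots,m_N$ in $[0,M]$. The *profile* $r$ of $\mathbf d$ equals $w_i/m_i$ on $I_i$ and zero elsewhere. Put
$$
\Theta=\Theta(r)=\sup_{\varphi(M)=0}\ \frac{\int_0^Mr\varphi^2}{\int_0^M\varphi'^2}.
$$
So $1/\Theta$ is the least eigenvalue of $-\varphi''=\lambda r\varphi$ with $\varphi'(0)=\varphi(M)=0$.

**Theorem 1.1.** *For $\alpha\in\{0,1\}$ the following hold, with absolute implicit constants.*

1. *For every $\mathbf d$, we have $\tau_\alpha(\mathbf d)\le(\Theta+M)/4$.*
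2. *If some entry of $\mathbf d$ is odd, then $\tau_\alpha(\mathbf d)=\big(1+O(\Delta^2/n)\big)\,\Theta/4$.*
3. *If all entries of $\mathbf d$ are even, then $\tau_\alpha(\mathbf d)=\big(1+O(\Delta^2/n+\delta^{-1/3})\big)\,\Theta/8$.*

For a constant odd sequence, part 2 recovers $c_\Delta=\Delta-1$ and the Aldous–Fill constant for cubic graphs. An example in Section 4 shows that the range $\Delta=o(\sqrt n)$ in part 2 cannot be enlarged to $\Delta=O(\sqrt n)$. Within this range, the theorem leaves the constant undetermined only for even sequences of bounded minimum degree. Among those, the regular case is known [2, 15].

The proof rests on the following bound for the effective resistance $R_G$.

**Theorem 1.2.** *Let $a,b$ be distinct vertices of a connected simple graph $G$ in which all other vertices have degree at least two. Then*
$$
R_G(a,b)\le\frac1{d(a)}+\frac1{d(b)}-1+\sum_{v\ne a,b}\frac1{d(v)-1}.
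$$

Equality holds for every chain of graphs $K_{d+1}-e$ joined by bridges at the ends of their missing edges, even when $d$ varies along the chain. Replacing the degrees by a common lower bound gives the resistance inequality of [1, Theorem 5.3] and [15]. A bound by a constant multiple of $\sum_v1/(d(v)+1)$ goes back to Coppersmith, Feige and Shearer [7].

Optimizing over degree sequences gives an Aldous–Fill theorem for irregular graphs.

**Corollary 1.3.** *Fix integers $2\le\delta<\Delta$. The maximum relaxation time of a connected graph of order $n$ with all degrees in $[\delta,\Delta]$ is $n^2/(4\kappa^2)+O_\Delta(n)$, where*
$$
\kappa=\sqrt{1-\frac1\delta}\,\arctan\sqrt{\frac{\delta}{\Delta-1}}+\sqrt{1-\frac1\Delta}\,\arctan\sqrt{\frac{\delta-1}{\Delta}} .
$$
*For $\delta=2$ the formula remains valid when leaves are allowed.*

For example, the slowest graphs of maximum degree three have relaxation time about $0.2588\,n^2$.

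Section 2 constructs the comparison graphs. Section 3 proves Theorem 1.2 and extends it to sets of terminals. The proof is a deletion argument in the spirit of the Caro–Wei bound [14], and does not use the results of [1, 15]. Section 4 proves Theorem 1.1. It follows the plan of Cha and Shan [6], who pass from resistance bounds to a one-dimensional inequality. We replace their subdivision into layers by the classical length–area and rearrangement arguments [13]. Section 5 proves Corollary 1.3.

## 2. Preliminaries

Graphs are finite and simple, and every edge has unit resistance. Write $\mathcal E_G(g)=\sum_{uv\in E(G)}(g_u-g_v)^2$. For distinct *terminals* $a,b$ of a connected graph,
$$
R_G(a,b)=\max_g\big\{2(g_b-g_a)-\mathcal E_G(g)\big\}. \tag{2.1}
$$
The maximum is attained by the potential of a unit current. This potential is harmonic at the nonterminals, and the edges crossing any intermediate level carry total current one. We also use the series and parallel laws, Thomson's principle, Rayleigh monotonicity and the triangle inequality for resistance (see [4]).

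For disjoint nonempty sets $S,T$, let $R_G(S,T)$ be the resistance after each set is identified to one vertex. If $g=\sigma$ on $S$ and $g=0$ on $T$, then
$$
\sigma^2\le R_G(S,T)\,\mathcal E_G(g). \tag{2.2}
$$

We next record some properties of the profile. We call $w_i$ the *weight* of the index $i$. If some leaf is unassigned, then $\ell_i=d_i-2$ for all $i$, and the number of unassigned leaves is $2n-2|E(G)|$. Hence this number is always $0$ or $2$, and
$$
W\ge\frac{n-2}{\Delta-1}\ge1. \tag{2.3}
$$

The quotient
$$
\varrho(d,\ell)=\frac{1+\ell}{(d-1)(d^\alpha+\ell)}
$$
is nondecreasing in $\ell$, and both $\varrho(d,0)$ and $\varrho(d,d-2)$ decrease in $d$. For $i<j$ we have $\ell_i=d_i-2$ or $\ell_j=0$. It follows that $r$ is nonincreasing.

Taking $\varphi(x)=\cos(\pi x/2M)$ and applying Chebyshev's integral inequality gives the first bound in
$$
4MW/\pi^2\le\Theta\le MW. \tag{2.4}
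$$
The second follows from $\varphi(x)^2\le M\int\varphi'^2$.

**Lemma 2.1.** *Let $\Delta\ge2$ and $p\ge\Delta^2$. Any $p$ integers in $[1,\Delta]$ whose sum is even and at least $2p-2$ are the degrees of a connected simple graph.*

*Proof.* By the Erdős–Gallai criterion [8], a realization exists if $k\Delta\le k(k-1)+p-k$ for $1\le k\le p$. This holds because $k(\Delta+2-k)\le(\Delta+2)^2/4\le p$.

If a realization is disconnected, one of its components contains a cycle. Switching an edge of that cycle with an edge of another component reduces the number of components. ∎

Our comparison graphs are chains of *links*, closed at each end by a connected *cap*. The links combine the blocks of Guiduli and Mohar with the caterpillars of [5].

* An index with $\ell_i=d_i-2$ gives a *star link*, a vertex with $\ell_i$ pendant leaves. Its centre serves as both terminals.
* Any $d+1$ consecutive indices with $d_i=d\ge3$ and $\ell_i=0$ give a *clique link* $K_{d+1}-ab$, with terminals $a,b$.

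Consecutive pieces of the chain are joined by one edge. For a link $\Lambda$, let $I_\Lambda$ be the union of the intervals of its indices, and put $w_\Lambda=\int_{I_\Lambda}r$. The resistance of $K_{d+1}-ab$ between its terminals is $2/(d-1)$. So in both cases $w_\Lambda$ is one plus the resistance between the terminals of $\Lambda$.

The *even case* means that all degrees are even and $\delta\ge4$. In this case a clique link is instead $K_{d+1}$ minus two disjoint edges. The ends of these edges form a left and a right pair of terminals, and consecutive pieces are joined by two disjoint edges.

Given a chain, place its pieces from left to right on consecutive closed intervals of $[0,M]$, with lengths equal to their masses. Write $J_\Lambda$ for the interval of $\Lambda$.

**Lemma 2.2.** *There is an absolute constant $C$ with the following property. Suppose that $n\ge C\Delta^2$, and that $\mathbf d$ has an odd entry or is in the even case. Then some chain belongs to $\mathcal G(\mathbf d)$ and satisfies*
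$$
\sum_\Lambda w_\Lambda\ge\big(1-O(\Delta^2/n)\big)W, \tag{2.5}
$$
$$
|2y-M|\le x+O(\Delta^2)\qquad(x\in I_\Lambda,\ y\in J_\Lambda). \tag{2.6}
$$

*Proof.* Form as many disjoint links as possible. What remains consists of at most $d$ single vertices of each degree $d\ge3$, at most one index with $0<\ell_i<d_i-2$ together with its leaves, and the unassigned leaves. This remainder has $O(\Delta^2)$ vertices and weight $O(\Delta)$.

Set aside links in increasing order of weight per vertex until they contain at least $5\Delta^2$ vertices. Their weight is $O(\Delta^2W/n)$. If there is an odd entry, choose a vertex $o$ of odd degree, taking a leaf if possible. If $o$ lies in a link, set that link aside too. The other links will form the chain, and (2.5) follows from (2.3).

Distribute the vertices outside the chain between two sets $Z_1,Z_2$ as follows. Treat the star links, the clique links and the single vertices separately. Sort each class by degree and deal its members alternately. Put the exceptional index with its leaves in $Z_1$, and give one unassigned leaf, if there are any, to each set. The orders of $Z_1,Z_2$ differ by at most $3\Delta$, so each exceeds $\Delta^2$. Their masses differ by $O(\Delta^2)$.

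Suppose that there is an odd entry. Put $e_j=\sum_{v\in Z_j}(d(v)-2)$. Every link has even degree sum, so $e_1\equiv e_2\pmod 2$. If there are unassigned leaves, then $e_1=e_2=-1$. Otherwise $e_1,e_2\ge0$, and if both are even we move $o$ to the other set. By the choice of $o$, both numbers are now odd and at least $-1$. Lemma 2.1 therefore realizes the degrees of $Z_j$, with one extra leaf, by a connected graph. Deleting that leaf gives a cap with one free edge.

In the even case, realize $Z_j$ itself by Lemma 2.1 and delete an edge. The graph stays connected, since a graph with even degrees has no bridge. The ends of the deleted edge are the terminals of the cap.

Finally, take the links of the chain in the order of their indices. Build two arms outward from a common point, always extending the arm of smaller mass, and then attach the caps. A link has mass at most $\Delta(\Delta+1)$, so the common point lies at $M/2+O(\Delta^2)$. When $\Lambda$ is added, the lighter arm has mass at most $\frac12\min I_\Lambda$. This gives (2.6). ∎

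## 3. Resistance bounds

We start with the case of two single terminals.

*Proof of Theorem 1.2.* Write
$$
X=X(G)=\sum_{v\ne a,b}\frac1{d(v)-1}-1 .
$$
Let $G$ be a counterexample with the fewest edges, and let $q$ be its number of nonterminals. Equality holds for $K_2$, so $q\ge1$. Every nonterminal has degree at most $q+1$, so $X\ge0$.

**Step 1: $G$ is 2-connected.** Suppose that some cut vertex $x$ separates off a component $C$ containing no terminal. Choose $x$ and $C$ with $|C|$ maximal. Vertices of $C$ have degree at most $|C|$, so they contribute more than $1$ to the bound. If $x$ is a nonterminal, maximality shows that it has at least two neighbours outside $C$. Deleting $C$ preserves the resistance and raises the term of $x$ by less than $1$. This produces a smaller counterexample.

Any other cut vertex $x$ separates $a$ from $b$. Let $i,j$ be its degrees in the two sides. Apply the theorem to each side, with $x$ as a terminal, and add. The result is the required bound for $G$, because
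$$
\frac1i+\frac1j-1=\frac{1-(i-1)(j-1)}{ij}\le\frac1{i+j-1}.
$$

**Step 2: $ab$ is not an edge, and nonterminals have degree at least three.** If $ab$ is an edge, then $R_G=\psi(R_{G-ab})$, where $\psi(t)=t/(1+t)$. The function $\psi$ is increasing and subadditive. Also $\psi(1/(d-1))=1/d$ and $\psi(X)\le X$. So the bound for $G-ab$ implies the bound for $G$.

Let $v$ be a nonterminal whose only neighbours are $x,y$. If $xy$ is not an edge, replace $v$ by this edge. The bound drops by $1$. The resistance drops by at most $1$, since a unit current is at most $1$ on each edge.

If $xy$ is an edge, then $x,y$ have degree at least three, because $G$ is 2-connected and is not a triangle. Delete $v$. This does not lower the resistance. It removes a term equal to $1$ and raises two terms by at most $1/2$ each. Either operation gives a smaller counterexample.

It follows that $q\ge2$. If $q=2$, then $G=K_4-ab$ and equality holds. Hence $q\ge3$.

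**Step 3: averaging over vertex deletions.** Put $H=G-\{a,b\}$. Let $A,B$ be the neighbourhoods of $a,b$, of sizes $k,l\ge2$. For $u\in V(H)$, let $s_u$ be the number of terminals not adjacent to $u$, and set
$$
D_u=d(u)-1,\qquad\gamma_u=\frac1{D_u(D_u-1)},\qquad h_u=(q-D_u)(D_u-1).
$$
Then $2\le D_u\le q-s_u$, and
$$
qX=\sum_uh_u\gamma_u,\qquad h_u\ge q-2\quad\text{if }D_u<q. \tag{3.1}
$$

For a function $g$ on $H$, let $\bar g_A$ be its mean on $A$, and let $Q_A(g)=\sum_{v\in A}(g_v-\bar g_A)^2$. Use the same notation for $B$. Maximizing over $g_a$ and $g_b$ in (2.1) gives
$$
z(G):=R_G(a,b)-\frac1k-\frac1l=\max_g\big\{2(\bar g_B-\bar g_A)-\mathcal E_H(g)-Q_A(g)-Q_B(g)\big\}. \tag{3.2}
$$
Let $f$ be the potential of the unit current. Write $z=z(G)$, $E=\mathcal E_H(f)$, $Q_A=Q_A(f)$ and $Q_B=Q_B(f)$. Since $f$ is a maximizer and $G$ is a counterexample,
$$
z=\bar f_B-\bar f_A=E+Q_A+Q_B>X\ge0.
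$$

Each graph $G-v$ with $v\in V(H)$ satisfies the hypotheses, so $z(G-v)\le X(G-v)$. The term of $u$ rises by $\gamma_u$ when a neighbour is deleted, and $u$ has $D_u-1+s_u$ neighbours in $H$. Hence
$$
\sum_vX(G-v)=qX+\sum_us_u\gamma_u .
$$
On the other hand, summing over $v\in V(H)$,
$$
\sum_v\bar f_{A-v}=q\bar f_A,\qquad\sum_v\mathcal E_{H-v}(f)=(q-2)E,\qquad\sum_vQ_{A-v}(f)=\Big(q-\frac k{k-1}\Big)Q_A,
$$
and likewise for $B$. Use $tf$ as a test function in (3.2) for every $G-v$. For all real $t$ we obtain
$$
2qtz-t^2\big((q-2)z+Y\big)\le qX+\sum_us_u\gamma_u,
\qquad Y:=\frac{k-2}{k-1}Q_A+\frac{l-2}{l-1}Q_B. \tag{3.3}
$$
Suppose that $Y\le\beta z$. Taking $t=q/(q-2+\beta)$ and using $z>X$ gives
$$
\frac{2-\beta}{q-2+\beta}\sum_uh_u\gamma_u<\sum_us_u\gamma_u. \tag{3.4}
$$

**Step 4: the contradiction.** There are three cases.

*Case 1: no vertex has $s_u=2$.* Since $k,l\le q$, we may take $\beta=(q-2)/(q-1)$. The coefficient in (3.4) is then $1/(q-2)$. But $h_u\ge(q-2)s_u$ for all $u$ by (3.1), a contradiction.

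From now on some vertex has $s_u=2$. Thus $q\ge4$ and $k,l\le q-1$.

*Case 2: some $o\in V(H)$ is adjacent to every other vertex of $G$.* The edge $ao$ and $k-1$ paths of length two give $R_G(a,o)\le2/(k+1)$. The same argument applies to $b$, so
$$
z\le\frac{k-1}{k(k+1)}+\frac{l-1}{l(l+1)}\le\frac13 .
$$
Since $z>0$, we have $A\ne B$, so some vertex has $s_u=1$. If a vertex with $s_u=2$ had $D_u=2$, these two vertices would give
$$
X=\sum_u\Big(\frac1{D_u}-\frac1q\Big)\ge\frac12-\frac1q+\frac1{q(q-1)}\ge\frac13,
$$
contrary to $z>X$. So $3\le D_u\le q-2$ whenever $s_u=2$. Consequently $q\ge5$, and $h_u\ge(q-3)s_u$ for all $u$.

The edges at $o$ show that $Q_A,Q_B\le E$. Hence $Q_A+Q_B\le2z/3$. If $q=5$, a vertex with $s_u=2$ is also adjacent to all other vertices of $H$. Its edges give a second, disjoint contribution, so $Q_A,Q_B\le E/2$ and $Q_A+Q_B\le z/2$. For every $q\ge5$ we conclude that
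$$
Y\le\frac{q-3}{q-2}(Q_A+Q_B)\le\frac{q-4}{q-2}\,z .
$$
With $\beta=(q-4)/(q-2)$, the coefficient in (3.4) is $1/(q-3)$. This is again a contradiction.

*Case 3: $D_u<q$ for every $u$.* For $v\in A$ put $x_v=f_v-f_a$. These currents sum to $1$, so $Q_A=\sum_{v\in A}(x_v^2-k^{-2})$.

Delete the edge $av$, and in (2.1) readjust the values of $f$ at $a$ and $v$ optimally. This gives
$$
R_{G-av}(a,b)\ge R_G(a,b)+x_v^2\Big(1+\frac1{k-1}+\frac1{D_v}\Big).
$$
The deletion raises the bound of the theorem by $1/(k(k-1))+\gamma_v$. By minimality,
$$
x_v^2\Big(\frac k{k-1}+\frac1{D_v}\Big)<\frac1{k(k-1)}+\gamma_v .
$$
Rearranging,
$$
\frac{k-2}{k-1}\big(x_v^2-k^{-2}\big)\le\gamma_vF(k,D_v),\qquad
F(k,D):=\frac{(k-2)D}{kD+k-1}\Big(1-\frac{D-1}{k^2}\Big). \tag{3.5}
$$

Put $j=q-1\ge3$. We claim that, for $2\le k,D\le j$,
$$
F(k,D)\le\frac{(j-1)(j+1-D)(D-1)}{(j+1)^2}. \tag{3.6}
$$
Both factors of $F$ increase with $k$. The first is nonnegative, and the second is positive at $k=j$. So it suffices to take $k=j$. For $D=2$ and $D=j$, the claim follows respectively from the identities
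$$
j^2(j-1)(3j-1)-2(j-2)(j+1)^3=(j^2-3j-1)^2+4j+3,
$$
$$
j(j-1)^2(j^2+j-1)-(j-2)(j+1)^2(j^2-j+1)=2j^2+2 .
$$
For $3\le D\le j-1$, we have $F(j,D)\le(j-2)/(j+1)$ and $(j+1-D)(D-1)\ge2(j-2)$. These give (3.6), because $2(j-1)\ge j+1$.

Take $t=q/(q-2)$. Then (3.6) says that $t^2F(k,D_v)\le h_v/(q-2)$. Summing (3.5) over $A$, and its analogue over $B$, gives
$$
t^2Y\le\frac1{q-2}\sum_u(2-s_u)h_u\gamma_u .
$$
Also $s_u\le s_uh_u/(q-2)$ by (3.1). Hence (3.3) yields
$$
\frac{q^2z}{q-2}\le qX+\frac2{q-2}\sum_uh_u\gamma_u=\frac{q^2X}{q-2}.
$$
This contradicts $z>X$ and completes the proof. ∎

Section 4 requires sets of terminals, and it requires us to allow leaves. In the next two lemmas, $G\in\mathcal G(\mathbf d)$ and $V(G)=S\cup U\cup T$ is a partition with $S,T$ nonempty. We write $\mu(U)$ for the mass of $U$.

**Lemma 3.1.** *We have $R_G(S,T)\le1+\int_0^{\mu(U)}r$.*

*Proof.* Repeatedly delete vertices of $U$ that have degree one. This preserves connectivity and $R_G(S,T)$. A surviving vertex $v\in U$ has lost $j_v\le d(v)-2$ edges. The deleted vertices form pendant trees, each containing a leaf of $G$. So $\sum j_v$ is at most the number of leaves of $G$ in $U$.

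As in [6, Lemma 3.2], we replace the terminals by graphs. Replace each of $S,T$ by a clique of large order $p$, and reattach the edges leaving that set to distinct vertices of the clique. The new graph is simple and connected. Identifying the vertices of each clique can only lower the resistance. Apply Theorem 1.2 with one terminal in each clique. Each clique contributes at most $p/(p-2)$, so letting $p\to\infty$ gives
$$
R_G(S,T)\le1+\sum_{v\text{ surviving}}\frac1{d(v)-j_v-1}
\le1+\sum_{v\in U,\ d(v)\ge2}\frac{1+j_v}{d(v)-1}. \tag{3.7}
$$
Here $j_v=0$ for deleted vertices. The second step uses $(1+j)(d-j-1)\ge d-1$ for $0\le j\le d-2$.

Order the vertices in the last sum by degree. Lower the degree of the $i$-th one to $d_i$, and truncate its value of $j_v$ at $d_i-2$. No term decreases.

Next reassign these leaves greedily to the smallest degrees. Again the sum does not decrease, and the $i$-th vertex receives some number $\ell_i'\le\ell_i$ of leaves. The masses $m_i'=d_i^\alpha+\ell_i'$ satisfy $m_i'\le m_i$ and $\sum m_i'\le\mu(U)$. The $i$-th term is now $\varrho(d_i,\ell_i')m_i'\le(w_i/m_i)m_i'$.

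Thus the sum is at most the integral of $r$ over a set of measure at most $\mu(U)$. The lemma follows because $r$ is nonincreasing. ∎

**Lemma 3.2.** *There is an absolute constant $C$ such that, if all degrees are even, then*
$$
R_G(S,T)\le1+\Big(\frac12+C\delta^{-1/3}\Big)\int_0^{\mu(U)}r .
$$

*Proof.* Put $\varepsilon=\delta^{-1/3}$ and $R=R_G(S,T)$. By Lemma 3.1 we may assume that $\varepsilon\le1/16$. Give each vertex $v$ the weight $1/(d(v)-1)$. There are no leaves and $r$ is nonincreasing, so $U$ has weight at most $\int_0^{\mu(U)}r$.

Let $f$ be the potential of a unit current, with $f=0$ on $S$ and $f=R$ on $T$. Every edge cut has at least two edges. Hence consecutive values of $f$ differ by at most $1/2$.

For $v\in U$ we have $\sum_{u\sim v}|f_u-f_v|\le2$. Thus at least $(1-\varepsilon)d(v)$ neighbours $u$ satisfy $|f_u-f_v|\le2/(\varepsilon d(v))$. Call these neighbours *close* to $v$.

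Start at a vertex $v$ with $4\varepsilon<f_v<R-4\varepsilon$. As long as possible, move to a close neighbour whose degree exceeds $1+\varepsilon$ times the current degree. We have
$$
\sum_{i\ge0}\frac2{\varepsilon\delta(1+\varepsilon)^i}=2\varepsilon(1+\varepsilon)<4\varepsilon .
$$
So all visited vertices, and all close neighbours of the last one, have values in $(f_v-4\varepsilon,f_v+4\varepsilon)$. In particular they lie in $U$. The close neighbours of the last vertex have total weight at least $(1-\varepsilon)/(1+\varepsilon)\ge1-2\varepsilon$.

Now choose values of $f$ in $(4\varepsilon,R-4\varepsilon)$ greedily from below, at mutual distance at least $8\varepsilon$. If $s$ values are chosen, then $R\le\frac12+8\varepsilon+s(\frac12+8\varepsilon)$. The corresponding open intervals are disjoint, so $U$ has weight at least $s(1-2\varepsilon)$. These two estimates prove the lemma. ∎

## 4. Proof of Theorem 1.1

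**Proposition 4.1.** *Under the hypotheses of Lemma 2.2,*
$$
\tau_\alpha(\mathbf d)\ge
\begin{cases}
\big(1-O(\Delta^2/n)\big)\,\Theta/4,&\text{if some entry is odd},\\[2pt]
\big(1-O(\Delta^2/n+1/\delta)\big)\,\Theta/8,&\text{in the even case}.
\end{cases}
$$

*Proof.* Let $G$ be the chain of Lemma 2.2. Let $\varphi\ge0$ attain $\Theta$, normalized by $\int\varphi'^2=1$. Then $-\Theta\varphi''=r\varphi$ and $\varphi'(0)=0$, so $\varphi$ is nonincreasing. Moreover $\varphi^2\le M$, and by (2.4)
$$
|\varphi'|\le\frac{W\sqrt M}\Theta\le\frac{\pi^2}{4\sqrt M}.
$$
Hence $\varphi^2$ is Lipschitz with an absolute constant.

Put $\Phi(y)=\varphi(|2y-M|)$, so that $\Phi(0)=\Phi(M)=0$ and $\int_0^M\Phi'^2=4$. Let $c_\Lambda$ be the minimum of $\Phi$ on $J_\Lambda$. By (2.6), we have $c_\Lambda^2\ge\varphi(x)^2-O(\Delta^2)$ for $x\in I_\Lambda$. Using (2.4), (2.5) and $M\ge n$, we get
$$
\sum_\Lambda w_\Lambda c_\Lambda^2\ge\Theta-M\cdot O(\Delta^2W/n)-O(\Delta^2W)=\big(1-O(\Delta^2/n)\big)\Theta. \tag{4.1}
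$$

If some entry is odd, put $b_\Lambda=w_\Lambda$. In the even case put $b_\Lambda=1/2$, which equals $(1-O(1/\delta))w_\Lambda/2$.

Define a function $f$ that is constant on each cap and nonincreasing along the chain. It drops by $b_\Lambda c_\Lambda$ between the right end of the preceding piece and the right end of $\Lambda$, and it has no drop on entering the right cap. In the odd case, interpolate harmonically along the entering edge and the link. In the even case, take $f$ constant on each link. In both cases
$$
\mathcal E_G(f)=\sum_\Lambda b_\Lambda c_\Lambda^2=:\Sigma .
$$

Number the vertices piece by piece so that $f_1\ge\dots\ge f_n$. Put $y_j=\mu_1+\dots+\mu_j$, with $y_0=0$, and $g_j=(\Phi(y_j)-\Phi(y_{j-1}))/\mu_j$. Then $\sum\mu_jg_j=0$, and the Cauchy–Schwarz inequality gives $\sum\mu_jg_j^2\le4$. The drops belonging to $\Lambda$ occur at points $y_j\in J_\Lambda$. Summation by parts therefore gives
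$$
\sum_j\mu_jf_jg_j=\sum_{j<n}(f_j-f_{j+1})\Phi(y_j)\ge\Sigma .
$$
Subtract a constant from $f$ so that $\sum\mu_jf_j=0$. Then $\Sigma^2\le4\sum\mu_jf_j^2\le4\tau_\alpha(G)\Sigma$. Thus $\tau_\alpha(G)\ge\Sigma/4$, and (4.1) finishes the proof. ∎

**Proposition 4.2.** *Let $G$ be connected, and let $\tilde r\ge0$ be a step function on $[0,M]$. Suppose that*
$$
R_G(S,T)\le1+\int_0^{\mu(U)}\tilde r
$$
*for every partition $V(G)=S\cup U\cup T$ with $S,T$ nonempty. Then $\tau_\alpha(G)\le(\Theta(\tilde r)+M)/4$.*

*Proof.* Let $f$ attain $\tau=\tau_\alpha(G)$. Number the vertices so that $f_1\ge\dots\ge f_n$, and define $y_j$ as above. Let $\Phi$ be piecewise linear on $[0,M]$, with $\Phi(y_j)=\sum_{i\le j}\mu_if_i$. It is concave, vanishes at both ends, and is positive in between. Also $\int\Phi'^2=\sum\mu_if_i^2$.

For $1\le j<n$, summing the eigenvalue equation over the first $j$ vertices gives
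$$
\phi_j:=\sum_{\substack{ik\in E(G)\\ i\le j<k}}(f_i-f_k)=\frac{\Phi(y_j)}\tau>0 .
$$
Put $\rho_j=(f_j-f_{j+1})/\phi_j$. Since $\mathcal E_G(f)=\sum_j\phi_j(f_j-f_{j+1})=\sum_j\rho_j\phi_j^2$, we have
$$
\tau\int_0^M\Phi'^2=\sum_j\rho_j\Phi(y_j)^2. \tag{4.2}
$$

Fix $1\le p\le q<n$ and let $\sigma=\rho_p+\dots+\rho_q$. Define $g_i=\sum_{\max\{i,p\}\le j\le q}\rho_j$. This function equals $\sigma$ on $S=\{1,\dots,p\}$ and zero on $T=\{q+1,\dots,n\}$. For an edge $ik$ with $i<k$, the Cauchy–Schwarz inequality gives
$$
(g_i-g_k)^2\le(f_i-f_k)\sum_{\substack{i\le j<k\\ p\le j\le q}}\frac{f_j-f_{j+1}}{\phi_j^2}.
$$
Summing over the edges yields $\mathcal E_G(g)\le\sigma$. By (2.2) and the hypothesis,
$$
\rho_p+\dots+\rho_q\le R_G(S,T)\le1+\int_0^{y_q-y_p}\tilde r. \tag{4.3}
$$

Let $\varphi$ be the nonincreasing rearrangement of $\Phi$ on $[0,M]$. Then $\varphi(M)=0$. Each set $\{\Phi^2>s\}$ is an interval of the same length as $\{\varphi^2>s\}$. Applying (4.3) to these intervals,
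$$
\begin{aligned}
\sum_j\rho_j\Phi(y_j)^2
&=\int_0^{\varphi(0)^2}\sum_{j:\,\Phi(y_j)^2>s}\rho_j\,ds\\
&\le\varphi(0)^2+\int_0^M\tilde r\varphi^2
\le\big(M+\Theta(\tilde r)\big)\int_0^M\varphi'^2 .
\end{aligned}
$$

If the two branches of $\Phi$ have absolute slopes $a,b$ at some level, then $\varphi$ has absolute slope $ab/(a+b)\le(a+b)/4$ at that level. Integrating over the levels gives $\int\varphi'^2\le\frac14\int\Phi'^2$. Together with (4.2), this proves the proposition. ∎

*Proof of Theorem 1.1.* Part 1 follows from Lemma 3.1 and Proposition 4.2. By (2.3) and (2.4), we have $M=O(\Delta\Theta/n)$. Hence part 1 and Proposition 4.1 give part 2. Lemma 3.2 and the two propositions give part 3. When the hypotheses of Lemma 2.2 fail, the stated error terms are bounded below by a positive constant, and part 1 suffices. ∎

Lemma 3.1 and (2.5) also show that, if some entry is odd, the largest effective resistance over $\mathcal G(\mathbf d)$ is $(1+O(\Delta^2/n))W$. The largest commute time is this quantity multiplied by the degree sum.

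**Sharpness of the range of $\Delta$.** Let $h$ be large and even, let $n=5h^2$ and take $\alpha=0$. Let $\mathbf d$ have $h$ entries equal to $2h+1$ and all other entries equal to $2$. It is realizable by Lemma 2.1, and $\Theta\sim4n^2/\pi^2$.

In any realization, each vertex of large degree has at least $h+2$ neighbours of degree two. So at least $n/10$ vertices are adjacent to a vertex of large degree. A shortest path contains at most $3h$ of them. Therefore
$$
R_G(S,T)\le1+\min\{|U|,\,9n/10+3h\}.
$$
Apply Proposition 4.2 with $\tilde r$ the indicator function of $[0,9n/10+3h]$. It gives $\tau_0(\mathbf d)\le(1-c)\Theta/4$ for an absolute constant $c>0$, although $\Delta=O(\sqrt n)$.

## 5. Proof of Corollary 1.3

Take $\alpha=1$. For $0\le p\le1$, let $r_p$ equal $1/(\delta(\delta-1))$ on an initial interval of length $pn\delta$. On the following interval, of length $(1-p)n\Delta$, let it equal $1/(\Delta(\Delta-1))$. We first show that the required maximum is $\max_p\Theta(r_p)/4+O_\Delta(n)$.

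Let $G$ be a graph in the class, with profile $r$. The index $i$ represents $1+\ell_i$ vertices of mean degree $e_i=m_i/(1+\ell_i)\in[\delta,\Delta]$, and $w_i=1/(e_i-1)$. Replace these vertices by a fractional mixture of vertices of degrees $\delta$ and $\Delta$, with the same number and the same mass. By convexity of $1/(d-1)$, the weight does not decrease. Replace each unassigned leaf by a vertex of degree two.

The result has profile $r_p$ for some $p$, and $\int_0^xr\le\int_0^xr_p$ for all $x\le M$. Lemma 3.1 and Proposition 4.2 give $\tau_1(G)\le\Theta(r_p)/4+O_\Delta(n)$.

Conversely, take $\lfloor pn\rfloor$ entries equal to $\delta$ and the rest equal to $\Delta$. Alter at most two entries within $[\delta,\Delta]$ so that some entry is odd and the sum is even. For large $n$, Lemma 2.1 gives a connected realization. After rescaling its interval by $1+O_\Delta(1/n)$, its profile is within $O_\Delta(1)$ of $r_p$ in $L^1$. Since $\varphi^2\le M\int\varphi'^2$, the two values of $\Theta$ differ by $O_\Delta(n)$. Theorem 1.1(2) now gives the matching lower bound.

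It remains to maximize $\Theta(r_p)$. Set
$$
A=\sqrt{1-1/\delta},\qquad B=\sqrt{1-1/\Delta},\qquad c=\sqrt{\frac{\delta(\delta-1)}{\Delta(\Delta-1)}} .
$$
For $0<p<1$, put $\lambda=1/\Theta(r_p)$. The positive solution of $-\varphi''=\lambda r_p\varphi$ is a cosine on the first interval and a sine on the second. Their phases at the junction are
$$
s=\frac{pn\sqrt\lambda}A,\qquad t=\frac{(1-p)n\sqrt\lambda}B,
$$
and both lie in $(0,\pi/2)$. Matching logarithmic derivatives gives $\tan s\tan t=c$. Every such pair $(s,t)$ arises from some $p$. With $u=\tan s$,
$$
n\sqrt\lambda=A\arctan u+B\arctan(c/u).
$$
Since $Bc=A\delta/\Delta$, the derivative of the right side has the sign of
$$
u^2+c^2-\frac\delta\Delta(1+u^2)=\Big(1-\frac\delta\Delta\Big)\Big(u^2-\frac\delta{\Delta-1}\Big).
$$
The minimum is therefore attained at $u^2=\delta/(\Delta-1)$, where it equals $\kappa$. The values $p=0,1$ are covered by continuity. Hence $\max_p\Theta(r_p)=n^2/\kappa^2$. ∎
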